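\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[width=13cm,height=20cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\JJ}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\Large\sffamily Uniqueness of the local model\\ of a generalized complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey and Gualtieri showed, by Nash--Moser iteration in families, that the holomorphic Poisson germ in the local model of a generalized complex manifold is unique up to biholomorphism. We give a short proof, which applies the holomorphic Darboux theorem to one explicit 2-form and needs no analysis beyond Picard iteration and the Cauchy integral in one variable. The B-field may be complex; when it is real, the biholomorphism is given by a Hamiltonian flow. From this we recover the analytic structure of the complex locus.
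\end{abstract}

\section{Introduction}

A generalized complex structure $\JJ$ on a manifold $M$ is determined by its $+i$ eigenbundle $L\subset (TM\oplus T^*M)\otimes\C$, which is maximal isotropic and Courant involutive \cite{Hi,Gu}. Equivalences between such structures are generated by diffeomorphisms and by the gauge transformations
\[
e^B(X+\eta)=X+\eta+i_XB,
\]
where $B$ is a real closed 2-form. The component $Q:T^*M\to TM$ of $\JJ$ is a real Poisson structure, which gauge transformations leave unchanged.

Two examples concern us. A symplectic form $\omega$ gives a structure $\JJ_\omega$ with eigenbundle $e^{-i\omega}(TM\otimes\C)$. A holomorphic Poisson structure $(I,\sigma)$, written as $\sigma=-\frac14(IQ+iQ)$, gives
\begin{equation}\label{Lsigma}
\JJ_\sigma=\begin{pmatrix}-I&Q\\0&I^*\end{pmatrix},\qquad
L_\sigma=\{X+\eta\ :\ \eta\in T^*_{1,0},\ X^{1,0}=\sigma(\eta)\}.
\end{equation}
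Both $I$ and $\sigma$ can be read off from $L_\sigma$. Locally, these examples account for all others.

\begin{thm}[\cite{Ba}]\label{exist}
Every germ of a generalized complex structure is equivalent to the germ at the origin of a product $(\C^n,\JJ_\sigma)\times(\R^{2m},\JJ_\omega)$, where $\sigma$ is a holomorphic Poisson germ with $\sigma(0)=0$.
\end{thm}

A gauge transformation can change the complex structure $I$, so it is not evident that $\JJ$ determines $\sigma$ up to biholomorphism. Bailey and Gualtieri proved that it does, and that gauge-equivalent models differ by a Hamiltonian flow of $Q$ \cite[Theorem 3.2, Corollary 3.3]{BG}. They join the two models by a path of holomorphic Poisson structures, obtained by extending the Nash--Moser proof of Theorem~\ref{exist} to families, and then apply the $\del\bar\del$-lemma along the path.

The work closest to ours is that of Bischoff, Gualtieri and Zabzine \cite{BGZ}, whose local construction of generalized K\"ahler structures by flows gives a second way to find such a path. One integrates $\sigma$ to a holomorphic symplectic groupoid, and deforms this by $B$ into a holomorphic Morita equivalence, following \cite{BR,BG2}; its complex charts come from the Newlander--Nirenberg theorem. One then joins the identity bisection to a holomorphic Lagrangian bisection by means of a generalized K\"ahler potential.

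We reprove the results of Bailey and Gualtieri in Theorem~\ref{main} and Corollary~\ref{unique}. From the second approach we borrow the ideas of modifying a symplectic form by the pullback of $B$ and of looking for a holomorphic Lagrangian. Our point is that the single identity~\eqref{key} can replace the theory around them. It shows that the isomorphism we want is obtained by solving
\[
\textstyle\sum_k d\xi_k\wedge dq_k(z,\xi)=B
\]
for $\xi$ as a function of $z$, where $q$ is explicit. It also shows that the Cauchy--Riemann equations involved are semilinear, so that Picard iteration solves them one variable at a time. Finally, it supplies the Hamiltonian. Thus we use no Nash--Moser theory, groupoids or Morita equivalences, and neither the Newlander--Nirenberg theorem nor the $\del\bar\del$-lemma.

The argument allows $B$ to be complex, as in the notion of gauge equivalence of \cite{Gu2}, and this takes care of the symplectic factor in Theorem~\ref{exist}. As an application, Theorem~\ref{locus} recovers the analytic structure of the complex locus. We do not reprove the existence result, Theorem~\ref{exist}, and we use it only in that application.

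\section{Gauge transformations from flows}

We work with germs, shrinking neighbourhoods without comment. Tangent vectors and forms are complex unless stated to be real. The pullback of $L$ by a smooth map $f$ is defined pointwise by
\[
f^*L=\{Y+f^*\eta\ :\ f_*Y+\eta\in L\}.
\]
Directly from the definition, $(f\circ g)^*L=g^*f^*L$ and $f^*e^BL=e^{f^*B}f^*L$.

Let $(I,\sigma)$ be a holomorphic Poisson structure on $M$ vanishing at $p$, and let $z=(z_1,\dots,z_n)$ be holomorphic coordinates centred at $p$. Let $Z=M\times\C^n$, with coordinates $(z,\xi)$ and projection $\pi:Z\to M$. On $Z$, put
\[
\alpha=\textstyle\sum_k\xi_k\,dz_k,\qquad X=\sigma(\alpha)+\overline{\sigma(\alpha)}.
\]
The real vector field $X$ vanishes to second order at the origin. Its flow
\[
\theta_s(z,\xi)=(\Phi_s(z,\xi),\xi)
\]
is therefore defined near the origin for $s\in[0,1]$, and is tangent to the identity there. The flow is holomorphic, because $\sigma(\alpha)$ is. We define
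\[
\Phi=\Phi_1:Z\to M,\qquad q=\int_0^1\Phi_s\,ds,\qquad
\Omega_0=\sum_k d\xi_k\wedge dq_k .
\]
All three are holomorphic, and
\begin{equation}\label{origin}
d\Phi=dq=dz\quad\text{at the origin.}
\end{equation}
This is Weinstein's local symplectic realization \cite{We}; see \cite{CM} for the global construction and \cite{BX} for the holomorphic case. We need one property of it, which we prove by the argument of Frejlich and M\u{a}rcu\c{t} \cite{FM}.

\begin{lem}\label{flow}
Near the origin of $Z$,
\begin{equation}\label{key}
\Phi^*L_\sigma=e^{\Omega_0}\pi^*L_\sigma .
\end{equation}
\end{lem}

\begin{proof}
The bundle $\pi^*L_\sigma=L_\sigma\oplus (T\C^n\otimes\C)$ has $X+\alpha$ as a section, and is involutive for the Courant bracket
\[
[X+\alpha,Y+\eta]=\Lie_X(Y+\eta)-i_Yd\alpha .
\]
So $[X+\alpha,v_k]=\sum_l c_{kl}v_l$ for a frame $(v_k)$ of $\pi^*L_\sigma$ and some functions $c_{kl}$. Let $\omega_s=\int_0^s\theta_r^*d\alpha\,dr$ and $A_s=e^{-\omega_s}\theta_s^*$. Then
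\[
\tfrac{d}{ds}A_sv_k=A_s[X+\alpha,v_k]=\textstyle\sum_l(\theta_s^*c_{kl})\,A_sv_l .
\]
At each point this is a linear differential equation, so the span of the $A_sv_k$ does not depend on $s$. Hence $\theta_1^*\pi^*L_\sigma=e^{\omega_1}\pi^*L_\sigma$. This is the claim, since $\pi\circ\theta_1=\Phi$ and $\omega_1=\Omega_0$.
\end{proof}

Pulling back \eqref{key} along a section, and using \eqref{origin}, we obtain a supply of gauge transformations which are realized by diffeomorphisms.

\begin{cor}\label{section}
Let $j:M\to Z$ be a smooth section of $\pi$ through the origin. Then $\varphi=\Phi\circ j$ is a diffeomorphism germ, tangent to the identity at $p$, and
\[
\varphi^*L_\sigma=e^{j^*\Omega_0}L_\sigma .
\]
\end{cor}

\section{Holomorphic equivalence from the Darboux theorem}

Let $(I_0,\sigma_0)$ and $(I_1,\sigma_1)$ be holomorphic Poisson structures vanishing at $p$, and suppose that
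\begin{equation}\label{gauge}
L_{\sigma_1}=e^BL_{\sigma_0}
\end{equation}
for a closed complex 2-form $B$. For real $B$, this says that $\JJ_{\sigma_1}=e^B\JJ_{\sigma_0}e^{-B}$. We construct $\Phi$, $q$ and $\Omega_0$ from $(I_0,\sigma_0)$, and show that $B$ is among the forms occurring in Corollary~\ref{section}.

We use two tools. One is the holomorphic Darboux theorem: a holomorphic symplectic form has constant coefficients in suitable local holomorphic coordinates. The other is the following elementary analogue of the Frobenius theorem, proved in Appendix~\ref{app}.

\begin{lem}\label{frob}
Near the origin of $\C^n\times\C^n$, with coordinates $(w,\xi)$, let $K$ be the span of the vector fields
\begin{equation}\label{frame}
\del_{\bar w_k}+F_k\cdot\del_\xi,\qquad \del_{\bar\xi_k}\qquad(k=1,\dots,n),
\end{equation}
where the $F_k$ are smooth $\C^n$-valued functions. If $K$ is involutive, then there are local coordinates $(w,c)$ in which $K$ is spanned by the $\del_{\bar w_k}$ and the $\del_{\bar c_k}$.
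\end{lem}

\begin{lem}\label{solve}
There is a smooth section $j$ of $\pi$ through the origin such that $j^*\Omega_0=B$.
\end{lem}

\begin{proof}
Let $\Omega=\Omega_0-\pi^*B$; we seek a section on which this closed form vanishes. By \eqref{key} and \eqref{gauge},
\begin{equation}\label{key2}
\Phi^*L_{\sigma_0}=e^{\Omega}\pi^*L_{\sigma_1},
\end{equation}
and by \eqref{origin},
\begin{equation}\label{atzero}
\Omega=\textstyle\sum_k d\xi_k\wedge dz_k-\pi^*B\quad\text{at the origin.}
\end{equation}

Choose $I_1$-holomorphic coordinates $w$ centred at $p$, and use $(w,\xi)$ as coordinates on $Z$. The vectors $\del_{\bar w_k}$ and $\del_{\xi_k}$ lie in $\pi^*L_{\sigma_1}$. By \eqref{key2}, their contractions with $\Omega$ lie in the rank $n$ bundle spanned by $\Phi^*dz_1,\dots,\Phi^*dz_n$. By \eqref{atzero}, the contractions of the $\del_{\xi_k}$ form a frame for this bundle. Hence there are unique smooth functions $F_k$ with
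\[
\del_{\bar w_k}+F_k\cdot\del_\xi\in\ker\Omega .
\]
The $\del_{\bar\xi_k}$ also lie in $\ker\Omega$, since $\Omega_0$ is holomorphic in $(z,\xi)$. These $2n$ vector fields span the kernel, because $Z$ has real dimension $4n$ and \eqref{atzero} shows that $\Omega$ has rank at least $2n$ near the origin.

The kernel of a closed form is involutive, so Lemma~\ref{frob} applies. In the complex coordinates $(w,c)$ that it provides, $\Omega$ is a closed nondegenerate $(2,0)$-form, that is, a holomorphic symplectic form. The tangent space $V$ to the fibre $\{w=0\}$ at the origin is a complex subspace, and is Lagrangian by \eqref{atzero}. In a Darboux chart centred at the origin, choose a linear complex Lagrangian subspace complementary to $V$. This is a submanifold of $Z$ on which $\Omega$ vanishes, and whose tangent space is complementary to that of the fibre. It is therefore the image of the required section.
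\end{proof}

\begin{thm}\label{main}
Let $(I_0,\sigma_0)$ and $(I_1,\sigma_1)$ be holomorphic Poisson structures which vanish at $p$ and satisfy \eqref{gauge} for a closed complex 2-form $B$.
\begin{enumerate}
\item There is a diffeomorphism germ $\varphi$, tangent to the identity at $p$, with $\varphi^*I_0=I_1$ and $\varphi^*\sigma_0=\sigma_1$.
\item If $B$ is real, then $\varphi$ may be taken to be the time-1 map of the flow $\varphi_t$ of a Hamiltonian vector field $Q\,df_t$, with $f_t$ real. Moreover $\varphi_t^*L_{\sigma_0}=e^{B_t}L_{\sigma_0}$ for a smooth family of real closed 2-forms with $B_0=0$ and $B_1=B$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $j$ from Lemma~\ref{solve} and put $\varphi=\Phi\circ j$. Corollary~\ref{section} gives $\varphi^*L_{\sigma_0}=e^BL_{\sigma_0}=L_{\sigma_1}$, which is the first claim.

For the second, we scale $j$ down to the zero section; this corresponds to scaling the potential in \cite{BGZ}. By \eqref{origin}, $(q,\xi)$ are coordinates on $Z$. The maps $m_t(q,\xi)=(q,t\xi)$, $t\in[0,1]$, satisfy $m_t^*\Omega_0=t\Omega_0$, and $\rho_t=\pi\circ m_t\circ j$ is tangent to the identity at $p$. So
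\[
j_t=m_t\circ j\circ\rho_t^{-1}
\]
is a smooth family of sections through the origin, joining the zero section to $j$. As $[0,1]$ is compact, they are defined on a common neighbourhood of $p$. The forms $B_t=j_t^*\Omega_0=t(\rho_t^{-1})^*B$ are real and closed. The maps $\varphi_t=\Phi\circ j_t$ join $\Id$ to $\varphi$, and $\varphi_t^*L_{\sigma_0}=e^{B_t}L_{\sigma_0}$ by Corollary~\ref{section}.

It remains to identify the real vector field $X_t=\dot\varphi_t\circ\varphi_t^{-1}$. The velocity $Y_t=\del_tj_t$ is tangent to the fibres of $\pi$, so it lies in $\pi^*L_{\sigma_0}$. By \eqref{key}, we have $i_{Y_t}\Omega_0=\Phi^*\eta_t$ along $j_t$, for a 1-form $\eta_t$ on $M$ such that
\[
X_t+\eta_t\in L_{\sigma_0}.
\]
Since $\varphi_t^*\eta_t=j_t^*i_{Y_t}\Omega_0$, the family $\eta_t$ is smooth, and Cartan's formula gives $\varphi_t^*d\eta_t=\dot B_t$. This form is real, so $\Im\eta_t$ is closed, and $\Im\eta_t=df_t$ for a smooth family of real functions $f_t$. Finally, the vector part of the equation $\JJ_{\sigma_0}(X_t+\eta_t)=i(X_t+\eta_t)$ is
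\[
-I_0X_t+Q\eta_t=iX_t,
\]
and its imaginary part is $X_t=Q\,df_t$.
\end{proof}

The uniqueness of the local model follows, at points of any type.

\begin{cor}\label{unique}
Let $\sigma_0$ and $\sigma_1$ be holomorphic Poisson germs vanishing at the origin, and let $\omega_0$ and $\omega_1$ be real symplectic germs. If the germ of a generalized complex structure is equivalent both to $\JJ_{\sigma_0}\times\JJ_{\omega_0}$ and to $\JJ_{\sigma_1}\times\JJ_{\omega_1}$, then $\sigma_0$ and $\sigma_1$ are isomorphic as holomorphic Poisson germs.
\end{cor}

\begin{proof}
Write $\pr$ for the projection of either product to its Poisson factor. By hypothesis, there are a diffeomorphism germ $\Psi$ and a closed 2-form $B$ with
\[
\Psi^*\big(e^{-i\omega_1}\pr^*L_{\sigma_1}\big)=e^{B-i\omega_0}\pr^*L_{\sigma_0}.
\]
Let $\iota(z)=(z,0)$ and $\psi=\pr\circ\Psi\circ\iota$. The map $\Psi$ intertwines the real Poisson structures, whose images at the origin are the tangent spaces to the symplectic factors. Hence $\psi$ is a diffeomorphism germ. Pulling back the above equation by $\iota$ gives
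\[
\psi^*L_{\sigma_1}=e^{\iota^*(B+i\Psi^*\omega_1)}L_{\sigma_0},
\]
so the first part of Theorem~\ref{main} applies to $\sigma_0$ and $\psi^*\sigma_1$.
\end{proof}

\section{Example}

We revisit the example of \cite[Section 4]{BG}. On $\C^2$, take
\[
\sigma=z_1\,\del_{z_1}\wedge\del_{z_2},\qquad B=i\,dz_2\wedge d\bar z_2 .
\]
On the hyperplane $\xi_1=0$ we have $\sigma(\alpha)=-\xi_2z_1\del_{z_1}$, so that $\Phi_s=(z_1e^{-s\xi_2},z_2)$ and $\Omega_0$ restricts to $d\xi_2\wedge dz_2$. The sections $\xi=(0,-it\bar z_2)$ therefore pull $\Omega_0$ back to $tB$. By Corollary~\ref{section}, $e^{tB}L_\sigma=\varphi_t^*L_\sigma$, where
\[
\varphi_t(z_1,z_2)=(z_1e^{it\bar z_2},z_2).
\]
This is the flow of $Q\,df$ for $f=-\frac12|z_2|^2$.

\section{The complex locus as an analytic space}

The \emph{complex locus} of $(M,\JJ)$ is the zero set $S$ of $Q$. By Theorem~\ref{exist}, it is covered by open sets $U$ on which $\JJ$ is gauge-equivalent to some $\JJ_\sigma$. Each such model makes $S\cap U$ a complex analytic space, with structure sheaf $\OO_U/\I_\sigma$, where $\I_\sigma$ is the ideal generated by the coefficients $\sigma^{kl}$ of $\sigma$. We glue these sheaves by embedding them all in a single one. The use of the Hamiltonian flow and of Krull's theorem follows \cite{BG}.

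\begin{thm}[{\cite[Theorem 5.2]{BG}}]\label{locus}
The complex locus has a canonical structure of complex analytic space, which agrees in every local model with that of the zero locus of $\sigma$.
\end{thm}

\begin{proof}
Let $\I_Q$ be the ideal generated by the coefficients of $Q$ in the sheaf $C^\infty$ of smooth complex functions. The sheaf $\mathcal A=(C^\infty/\I_Q)|_S$ depends only on $Q$. In a local model, $\I_Q$ is generated by the $\sigma^{kl}$ and their conjugates, so there is a natural homomorphism $\OO_U/\I_\sigma\to\mathcal A$ over $S\cap U$. It suffices to show that at each $p\in S\cap U$ this is injective, with image independent of the model. The images then form the required subsheaf of $\mathcal A$.

Suppose that a holomorphic germ at $p$ has the form $h=\sum (a_{kl}\sigma^{kl}+b_{kl}\overline{\sigma^{kl}})$ with smooth coefficients. Take Taylor series at $p$ and set $\bar z=0$. This kills the $\overline{\sigma^{kl}}$, and shows that $h\in\I_\sigma+\mathfrak m^N$ for all $N$, where $\mathfrak m$ is the maximal ideal of $\OO_{U,p}$. Krull's intersection theorem says that $\bigcap_N(\I+\mathfrak m^N)=\I$ for any ideal $\I$ of a Noetherian local ring. Thus $h\in\I_\sigma$, proving injectivity.

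Given two models at $p$, let $\varphi_t$ be the Hamiltonian flow of Theorem~\ref{main}. Then $\varphi_1^*$ maps the $I_0$-holomorphic germs onto the $I_1$-holomorphic germs. Since $\varphi_t$ preserves $Q$,
\[
\varphi_1^*h-h=\int_0^1Q(d\varphi_t^*f_t,\,d\varphi_t^*h)\,dt\ \in\ \I_Q .
\]
So the two models have the same image in $\mathcal A_p$.
\end{proof}

\appendix
\section{Normal form for semilinear Cauchy--Riemann systems}\label{app}

Lemma~\ref{frob} is an easy special case of the Newlander--Nirenberg theorem \cite{NN}. We prove it directly, one variable at a time, in the manner of the classical proofs of the Dolbeault--Grothendieck lemma and the Koszul--Malgrange theorem \cite{KM}. Smoothness comes from the standard device of treating translations as parameters.

\begin{proof}[Proof of Lemma~\ref{frob}]
The brackets of the vector fields \eqref{frame} lie both in $K$ and in the span of the $\del_{\xi_l}$, so they vanish. Assume inductively that $F_1=\dots=F_{k-1}=0$. The vanishing of the brackets then shows that $F_k$ is holomorphic in $\xi$ and in $w'=(w_1,\dots,w_{k-1})$. It is enough to find a smooth change of fibre coordinates $\xi=u(w,c)$, holomorphic in $(w',c)$, such that
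\begin{equation}\label{dbar}
\del u/\del\bar w_k=F_k(w,u).
\end{equation}
Indeed, in the coordinates $(w,c)$ the bundle $K$ again has a frame of the form \eqref{frame}, now with $F_1=\dots=F_k=0$.

Choose a compactly supported smooth function $F$ which equals $F_k$ on a polydisc of radius $r$ about the origin. Let $\chi$ be a bump function supported in the unit disc and equal to $1$ near $0$. For $0<\epsilon<r$, put $G(w,\xi)=\chi(w_k/\epsilon)F(w,\xi)$. Both $G$ and its first derivatives in the $\xi$-directions are bounded independently of $\epsilon$. On the Banach space $E$ of bounded continuous maps $\C^n\to\C^n$, define
\[
(Pg)(w)=\frac1\pi\int_{|\zeta|<2\epsilon}g(w_1,\dots,w_k-\zeta,\dots,w_n)\,\frac{dA(\zeta)}{\zeta},
\]
where $dA$ is the area measure. This operator has norm at most $4\epsilon$ and commutes with translations. If $g$ is smooth and vanishes for $|w_k|\geq\epsilon$, then for $|w_k|<\epsilon$ the integral may be taken over all of $\C$. Since $1/\pi\zeta$ is a fundamental solution of $\del/\del\bar\zeta$, we have $\del (Pg)/\del\bar w_k=g$ there.

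For small $\epsilon$ and all $a,c\in\C^n$, the map
\[
u\longmapsto c+P\big(G(\,\cdot+a,\,u(\cdot))\big)
\]
is a contraction of $E$, with constant $O(\epsilon)$. It is smooth in $(a,c,u)$, because $G$ is smooth with compact support. By the implicit function theorem, its fixed point $u_{a,c}\in E$ depends smoothly on $(a,c)$. Uniqueness of the fixed point gives $u_{a,c}(w)=u_{0,c}(w+a)$, and so
\[
u(w,c):=u_{0,c}(w)=u_{w,c}(0)
\]
is a smooth function. By the fixed point equation, $u-c$ and its first derivatives in the $c$-directions are uniformly $O(\epsilon)$. Hence, for small $\epsilon$, the map $(w,c)\mapsto(w,u)$ is a diffeomorphism, and the origin is the image of a point $(0,c_0)$ with $|c_0|<r/2$. Near this point, \eqref{dbar} holds.

Finally, let $w$ lie in the polydisc of radius $r$, and let $|c|<r/2$. The Picard iterates for $u_{0,c}$, starting from the constant $c$, stay within $O(\epsilon)$ of $c$. They therefore involve $G$ only where it is holomorphic in $(w',\xi)$. So each iterate is holomorphic in $(w',c)$, and so is their uniform limit $u$. Replacing $c$ by $c-c_0$ completes the inductive step.
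\end{proof}

\end{document}
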